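\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\tcycle}{$T$-\textsc{Cycle}\xspace}
\newcommand{\ham}{\textsc{Hamiltonian Cycle}\xspace}

\title{Linear Kernel and $2^{O(\sqrt k)}+O(n)$-Time Algorithm for\\ $T$-\textsc{Cycle} on Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \tcycle problem asks whether an undirected $n$-vertex graph has a simple cycle containing $k$ given terminals. For planar graphs, Gahlawat, Rathod and Zehavi (ICALP 2025) obtained a $2^{O(\sqrt k\log k)}\cdot n$-time algorithm and a kernel of size $k\log^{O(1)}k$ computable in time $k^{O(1)}\cdot n$. We remove the logarithmic factors and extend both results to every proper minor-closed class. For each fixed graph $H$, on $H$-minor-free graphs: (i) \tcycle is solvable deterministically in time $2^{O(\sqrt k)}+O(n)$; (ii) a kernel with $O(k)$ vertices and edges is computable deterministically in time $O(n)$.

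We also reduce planar \tcycle to planar \ham on $O(k)$ vertices. Hence, on planar graphs, the exponent can be lowered to $o(\sqrt k)$ if and only if planar \ham is solvable in time $2^{o(\sqrt n)}$.
\end{abstract}

\section{Introduction}

When does a graph have a cycle through a prescribed set of vertices? The classical sufficient condition is Dirac's~\cite{Dirac}: for $k\ge2$, any $k$ vertices of a $k$-connected graph lie on a common cycle. The corresponding decision problem is \tcycle. Its input is an undirected $n$-vertex graph $G$ and a set $T$ of $k$ \emph{terminals}, and it asks for a \emph{$T$-loop}, that is, a simple cycle containing all of $T$. The case $T=V(G)$ is \ham, so the problem is NP-hard even on planar graphs.

Fixed-parameter tractability in $k$ follows from the work of Robertson and Seymour~\cite{GM13}. Kawarabayashi~\cite{Kaw} improved the dependence on $k$, and Bj\"orklund, Husfeldt and Taslaman~\cite{BHT} gave a randomized $2^kn^{O(1)}$-time algorithm. The first subexponential bound is due to Gahlawat, Rathod and Zehavi~\cite{GRZ}, who solved the planar case in time $2^{O(\sqrt k\log k)}\cdot n$ and proposed minor-free graphs as the next target. Our first theorem settles that case, with a running time that is new for planar graphs as well.

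\begin{theorem}\label{thm:fpt}
For every fixed graph $H$, \tcycle on $H$-minor-free graphs has a deterministic algorithm with running time $2^{O(\sqrt k)}+O(n)$.
\end{theorem}

A \emph{kernel} is an equivalent instance, computed in polynomial time, whose size is bounded in terms of $k$. Wahlstr\"om~\cite{Wah} compressed \tcycle to $O(k^3)$ bits of a different, algebraic problem. For planar graphs, a kernel with $O(k\log^4k)$ vertices is computed in time $k^{O(1)}\cdot n$ in~\cite{GRZ}. To our knowledge, neither bound of~\cite{GRZ} has been improved since. Our second theorem makes both the size and the time linear.

\begin{theorem}\label{thm:kernel}
For every fixed graph $H$, a deterministic $O(n)$-time algorithm transforms an instance $(G,T)$ of \tcycle, with $G$ being $H$-minor-free, into an equivalent instance $(G',T)$ in which $G'$ is a minor of $G$ with $O(k)$ vertices and edges.
\end{theorem}

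Unless $\mathrm P=\mathrm{NP}$, planar \tcycle has no kernel with $o(k)$ vertices, since iterating it would solve the problem. The running time in~\cite{GRZ} is measured against the Exponential Time Hypothesis (ETH), and Theorem~\ref{thm:fpt} matches the resulting bound $2^{\Omega(\sqrt k)}$. However, ETH has recently been reported to be false~\cite{ETH}; see also the $2^{o(n)}$-time algorithm for \ham in~\cite{KKN}. We therefore prove a tightness statement that needs no hypothesis.

\begin{theorem}\label{thm:ham}
A planar instance of \tcycle can be transformed in polynomial time into an equivalent planar instance of \ham with $O(k)$ vertices.
\end{theorem}

\begin{corollary}
Planar \tcycle is solvable in time $2^{o(\sqrt k)}n^{O(1)}$ if and only if planar \ham is solvable in time $2^{o(\sqrt n)}$.
\end{corollary}

\subsection{Related Problems}

In \textsc{Disjoint Paths} the connections between terminals are prescribed. That problem has no polynomial kernel on planar graphs unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{WZ}. Our proofs rely on the freedom to change the order in which terminals are visited.

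Many problems have linear kernels on sparse graphs by meta-theorems~\cite{Meta,FLST,Kim}. These use a set of $O(k)$ vertices whose removal leaves bounded treewidth. They do not apply directly here, as an instance with three terminals can have arbitrarily large treewidth.

Two recent papers restrict the placement of the terminals instead of their number. Thilikos and Wiederrecht~\cite{TW} determine when deleting irrelevant vertices leads to bounded treewidth. Bentert, Cavallaro and Wiederrecht~\cite{BCW} solve \tcycle in time $n^{2^{\mathrm{poly}(\beta)}}$, where $\beta$ is the largest order of a grid minor with a terminal in every branch set. As $\beta$ can be $\sqrt k$ in planar graphs, this gives no subexponential bound in $k$.

\subsection{Techniques}

All three theorems come from one structural result. Informally, two graphs containing a vertex set $B$ are \emph{$B$-equivalent} if they are interchangeable in every instance that is attached to them along $B$ and has no terminal in their interiors. A \emph{$B$-minor} is a minor that leaves the vertices of $B$ intact.

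\begin{theorem}\label{thm:structure}
For every $h$ there is a constant $\lambda$ such that every $K_h$-minor-free graph $G$ has, for every $B\subseteq V(G)$, a $B$-equivalent $B$-minor with at most $\lambda|B|$ vertices.
\end{theorem}

We borrow several ideas. Choosing a solution that is cheap with respect to concentric cycles goes back to Adler et al.~\cite{Adler}. In~\cite{GRZ}, cheap planar loops are shown to branch exponentially and hence to have depth $O(\log k)$. Beyond planar graphs, exponential branching (giving depth $O(\log n)$) and the reduction to two paths across an annulus appear in~\cite{BCW}. Our exchanges are the 2-opt and double-bridge moves for the traveling salesman problem; Klein and Marx~\cite{KM} used such local optimality for planar \textsc{Subset TSP}. The passage from sublinear treewidth to linear size follows Fomin et al.~\cite{FLST}, and can be seen as an unbounded iteration of the two nested decompositions of~\cite{GRZ}. Linear-time reduction by constant-size replacements goes back to Arnborg et al.~\cite{ACPS}.

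The main new ingredient is Lemma~\ref{lem:chords}: a minor-free graph whose only $T$-loop is Hamiltonian becomes outerplanar after deleting $O(k)$ vertices. Its proof uses no embedding, and it yields depth logarithmic in $|B|$ even in the presence of apex vertices. No result of~\cite{GRZ} or~\cite{BCW} is used in our proofs.

\section{Overview of Our Proofs}

\noindent\textbf{Irrelevant vertices.} Let $b=|B|$. If the treewidth of $G$ exceeds $\sqrt b\log^{O(1)}b$, the flat wall theorem gives many concentric connected \emph{levels} that avoid $B$. Each level is adjacent only to the two neighboring levels and to a few apices (Section~\ref{sec:tilings}). We take a loop with as few edges as possible outside the levels. After contractions inside the levels, it is the only loop.

Lemma~\ref{lem:chords} then acts as an isoperimetric inequality. Group the levels into bands of constant width. The number of times the loop crosses a band is at least a constant fraction of the total over all bands further inside, while the total over all bands is $O(b)$. This can go on for only $O(\log b)$ bands, so somewhere the loop has at most two edges between consecutive levels. From there we reroute it away from the center (Section~\ref{sec:irrelevant}).

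\medskip\noindent\textbf{Kernelization.} A graph with no smaller $B$-equivalent $B$-minor thus has treewidth below $b^{2/3}$ for large $b$. Both sides of a balanced separation are again minimal, so we can recurse until the boundaries have constant size. The boundaries grow only by a constant factor in total, which removes the logarithms (Section~\ref{sec:kernel}).

The algorithm never looks for a wall. It cuts the graph into pieces of constant size with small total boundary and shrinks each piece by exhaustive search. By Theorem~\ref{thm:structure}, this halves the graph as long as $n$ is much larger than $k$ (Section~\ref{sec:linear}).

\section{Preliminaries}

We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. Graphs are finite and simple unless stated otherwise. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. The open and closed neighborhoods of a set $U$ are $N(U)$ and $N[U]$. For a subgraph $L$, we write $L[U]$ for the subgraph of $L$ induced by $U\cap V(L)$. A \emph{chord} of a cycle $L$ is an edge outside $L$ with both ends on $L$. Two chords \emph{cross} if their four ends are distinct and alternate along $L$.

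Terminal sets always have at least three vertices; smaller cases are solved in linear time from the block decomposition. We fix $h\ge\max\{5,|V(H)|\}$ and work with $K_h$-minor-free graphs. All constants may depend on $h$. Running times refer to the word RAM.

\subsection{Graph Theory}

\begin{proposition}[\cite{Mader}]\label{prop:density}
There is an integer $d\ge1$ such that every $K_h$-minor-free graph $G$ has at most $d|V(G)|$ edges.
\end{proposition}

The next statement is the usual consequence, by the recursion of~\cite{LT}, of the separator theorem of Alon, Seymour and Thomas.

\begin{proposition}[\cite{AST,LT}]\label{prop:sep}
Let $G$ be a $K_h$-minor-free graph on $n$ vertices.
\begin{enumerate}
\item[(a)] A path decomposition of $G$ of width $O(\sqrt n)$ is computable in polynomial time.
\item[(b)] For every $\delta>0$, one can delete at most $\delta n$ vertices so that every remaining component has at most $\sigma$ vertices, where $\sigma$ depends only on $h$ and $\delta$.
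\end{enumerate}
\end{proposition}

The following two lemmas are standard in work on protrusions~\cite{FLST,Kim}. We prove them in the form we need.

\begin{lemma}\label{lem:sparse}
Let $G$ be $K_h$-minor-free, let $S\subseteq V(G)$, and let $D_1,\dots,D_m$ be disjoint connected sets in $G-S$. Put $N_i=N(D_i)\cap S$.
\begin{enumerate}
\item[(a)] At most $d|S|$ indices $i$ satisfy $|N_i|\ge h$.
\item[(b)] If the $N_i$ are nonempty and distinct, then $\sum_i|N_i|\le d'|S|$, where $d'=d(1+d+4^d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the edgeless graph $J$ on $S$. For each $i$ in turn, if $N_i$ has two vertices that are not adjacent in $J$, join one such pair. The final graph $J$ is a minor of $G$, so at most $d|S|$ indices add an edge. For every other index, $N_i$ is a clique of $J$ and so has fewer than $h$ vertices. This proves (a). Since $J$ is $2d$-degenerate, it has at most $4^d|S|$ nonempty cliques. Thus $m\le(d+4^d)|S|$ in (b). Contracting each $D_i$ to a vertex gives $\sum_i|N_i|\le d(|S|+m)$.
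\end{proof}

\begin{lemma}\label{lem:protrusion}
If $G$ is $K_h$-minor-free and $\tw(G-Z_0)\le2$, then there is $Z\supseteq Z_0$ with $|Z|\le(6d+1)|Z_0|$ such that every component of $G-Z$ has at most $h+5$ neighbors in $Z$.
\end{lemma}
\begin{proof}
Take a rooted tree decomposition of $G-Z_0$ with bags of size at most three. For each connected set in $G-Z_0$ with at least $h$ neighbors in $Z_0$, consider the subtree of nodes whose bags meet it. By Lemma~\ref{lem:sparse}(a), at most $d|Z_0|$ of these subtrees are pairwise disjoint. For subtrees of a tree the packing and hitting numbers agree, so at most $d|Z_0|$ nodes hit them all. Close this node set under lowest common ancestors. The closure $M$ has at most $2d|Z_0|$ nodes, and each component of the tree minus $M$ is adjacent to at most two nodes of $M$.

Let $Z$ consist of $Z_0$ and the bags of $M$. A component of $G-Z$ avoids these bags, so it has at most $h-1$ neighbors in $Z_0$. Its other neighbors lie in at most two bags.
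\end{proof}

\noindent\textbf{Walls.} The \emph{wall of height $M-1$} arises from the grid on $[2M]\times[M]$ by deleting the edges $(x,y)(x,y+1)$ with $x+y$ odd, and then the vertices of degree one. Its \emph{corners} are the ends of its first and last rows, and its \emph{perimeter} is its outer cycle. Let $W$ be a subdivided wall in a graph $G$, with perimeter $P$. The \emph{compass} of $W$ is the subgraph induced by $V(P)$ and the component of $G-V(P)$ containing $W-V(P)$. The wall is \emph{flat in $G$} if its compass has no two disjoint paths joining the two pairs of diagonally opposite corners.

\begin{proposition}[{\cite[Theorem 1]{GT}}]\label{prop:wall}
There is a constant $c_0$, computable from $h$, such that every $K_h$-minor-free graph $G$ with $\tw(G)>c_0M$ has a set $A$ of at most $h$ vertices and a subdivided wall of height $M-1$ that is flat in $G-A$.
\end{proposition}

We also use the labeled graph minor theorem.

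\begin{proposition}[{\cite[(1.7)]{GM23}}]\label{prop:wqo}
Let $G_1,G_2,\dots$ be graphs with vertex labels from a fixed finite set. Then for some $i<j$ there is a minor model of $G_i$ in $G_j$ in which the branch set of every vertex $v$ contains a vertex with the label of $v$.
\end{proposition}

\subsection{Graphs with a Boundary}

\begin{definition}[\textbf{Contexts and equivalence}]
Let $B\subseteq V(G)$. A \emph{context} is a pair $(X,T)$, where $X$ is a graph consisting of $B$ and possibly some new vertices, and $T\subseteq V(X)$ has at least three vertices. The graph $G$ \emph{accepts} $(X,T)$ if $G\cup X$ has a $T$-loop. Two graphs containing $B$ are \emph{$B$-equivalent} if they accept the same contexts.
\end{definition}

\begin{definition}[\textbf{Irreducible graphs}]
A \emph{$B$-minor} of $G$ is obtained by deleting edges, deleting vertices outside $B$, and contracting edges with both ends outside $B$. The pair $(G,B)$ is \emph{irreducible} if $G$ has no $B$-equivalent $B$-minor with fewer vertices.
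\end{definition}

\begin{observation}\label{obs:replace}
Let $G=G_1\cup G_2$, $B\subseteq V(G_2)$ and $B_1=V(G_1)\cap V(G_2)$. If $G_1'$ is a $B_1$-equivalent $B_1$-minor of $G_1$, then $G_1'\cup G_2$ is a $B$-equivalent $B$-minor of $G$. In particular, if $(G,B)$ is irreducible, then so is $(G_1,B_1)$.
\end{observation}
\begin{proof}
No vertex of $B$ is deleted or contracted. If $(X,T)$ is a context for $(G,B)$, then $(G_2\cup X,T)$ is a context for $(G_1,B_1)$.
\end{proof}

\section{Irrelevant Vertex Argument}\label{sec:irrelevant}

\subsection{Chords of a Unique Loop}

Put $\alpha=4d(6d+1)$.

\begin{lemma}\label{lem:chords}
Let $\Gamma$ be a graph with exactly one $T$-loop $L$, and suppose that $L$ is Hamiltonian. Let $U\subseteq V(\Gamma)\setminus T$ be such that $\Gamma[U]$ is $K_h$-minor-free and $L[U]$ has $p$ components. Then there is $Z\subseteq U$ with $|Z|\le\alpha p$ such that
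\begin{enumerate}
\item[(i)] no two chords of $L$ in $\Gamma[U\setminus Z]$ cross, and
\item[(ii)] every component of $\Gamma[U\setminus Z]$ has at most $h+5$ neighbors in $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Orient $L$. The components $P_1,\dots,P_p$ of $L[U]$ are terminal-free paths, each ordered by the orientation. We consider only chords with both ends in $U$. No chord has both ends on one $P_i$, since it could replace the subpath between its ends. The chords between two given paths form a \emph{class}. Contracting the paths shows that there are at most $dp$ nonempty classes.

\smallskip\noindent\emph{Chords in one class.} Suppose that $xy$ and $x'y'$ are chords with $x<x'$ on $P_i$ and $y<y'$ on $P_j$. Follow $L$ forward from $x'$ to $y$, take the chord to $x$, follow $L$ backward to $y'$, and take the chord to $x'$. This cycle omits only vertices of $P_i\cup P_j$, so it is a second $T$-loop, a contradiction. Hence no two chords of a class cross, and the class can be listed as $x_1y_1,\dots,x_my_m$ with
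\[
x_1\le\dots\le x_m\ \text{ on }P_i,\qquad y_1\ge\dots\ge y_m\ \text{ on }P_j.
\]
Let $Z_0$ contain $x_1,y_1,x_m,y_m$ for every class, so $|Z_0|\le4dp$. A chord $e=xy$ of this class that avoids $Z_0$ satisfies $x_1<x<x_m$ and $y_1>y>y_m$. So $e$ has a vertex-disjoint \emph{partner} in its class. Moreover, for either end of $e$, we may choose whether the partner ends before or after it.

\smallskip\noindent\emph{Chords in different classes.} Suppose that two chords $e$ and $f$ avoid $Z_0$ and cross. Their classes differ, and so share at most one path. Choose partners $e'$ and $f'$. If a path is shared, say with the end of $e$ before the end of $f$, choose $e'$ to end before $e$ and $f'$ to end after $f$ on that path.

The chords $e,e'$ delimit one subpath on each path of their class, and so do $f,f'$. These four subpaths are pairwise disjoint. Number them in cyclic order, and let the $i$th one run from $s_i$ to $t_i$. Since $e$ and $f$ cross, the subpaths of the two classes alternate. Since partners do not cross, the four chords are
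\[
s_1t_3,\quad s_3t_1,\quad s_2t_4,\quad s_4t_2 .
\]
Let $Q_i$ be the arc of $L$ from $t_i$ to $s_{i+1}$, with indices modulo four. The four chords join $Q_1,Q_4,Q_3,Q_2$, in this order, into one cycle. It contains $T$ and differs from $L$, a contradiction.

\smallskip
Thus no two chords in $\Gamma[U\setminus Z_0]$ cross. This graph is therefore outerplanar and has treewidth at most two. Lemma~\ref{lem:protrusion}, applied to $\Gamma[U]$ and $Z_0$, gives $Z$.
\end{proof}

\subsection{Logarithmic Depth}

\begin{definition}[\textbf{Tilings}]
An \emph{$m$-tiling} of $G$ consists of a set $A$ of at most $h$ \emph{apices} and disjoint connected sets $Y_u\subseteq V(G)\setminus A$ for $u\in[m]^2$, called \emph{tiles}, such that:
\begin{enumerate}
\item[(T1)] an edge joins $Y_u$ and $Y_v$ whenever $\|u-v\|_1=1$;
\item[(T2)] for $u\in[2,m-1]^2$, every neighbor of $Y_u$ lies in $A$ or in a tile $Y_v$ with $\|u-v\|_\infty=1$.
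\end{enumerate}
The tiling is \emph{uniform} if every apex has a neighbor in every tile.
\end{definition}

For the rest of this section, let $G$ be $K_h$-minor-free and let $B\subseteq V(G)$ have size $b\ge2$. Fix a uniform $(2r+1)$-tiling whose tiles avoid $B$, reindexed by $[-r,r]^2$. Apices may belong to $B$. For $j\in[0,r]$, the \emph{level} $V_j$ is the union of the tiles $Y_u$ with $\|u\|_\infty=j$. Every level is connected and, with $V_{-1}=\emptyset$,
\begin{equation}\label{eq:levels}
N(V_j)\subseteq A\cup V_{j-1}\cup V_{j+1}\qquad\text{for }j<r.
\end{equation}
Fix also a context $(X,T)$ accepted by $G$. The tiles avoid $V(X)$, so they contain no terminal and \eqref{eq:levels} holds in $G\cup X$ too.

\begin{definition}[\textbf{Cheap loops and thin levels}]
The \emph{cost} of a $T$-loop $L$ of $G\cup X$ is the number of its edges that do not have both ends in a single level. A loop of minimum cost is \emph{cheap}. A level $V_\ell$ is \emph{thin} for $L$ if $h+3\le\ell<r$, no edge of $L$ joins $V_\ell$ to $A$, and at most two edges of $L$ join $V_\ell$ to $V_{\ell+1}$.
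\end{definition}

\begin{lemma}\label{lem:thin}
There is a constant $c_1$ such that, if $r\ge c_1\log b$, every cheap loop has a thin level.
\end{lemma}
\begin{proof}
Let $L$ be a cheap loop with no thin level. We show that $r=O(\log b)$.

Take the union of $L$ and the graphs $G[V_j]$ over all levels met by $L$. Partition each such level into connected parts, each containing exactly one component of $L[V_j]$, and contract every part. Call the resulting graph $\Gamma$. Let $\hat V_j$ be the image of $V_j$, which is empty if $L$ misses $V_j$ and connected otherwise. The loop $L$ becomes a Hamiltonian cycle $\hat L$ of $\Gamma$. The edges of $\hat L$ correspond to the edges counted in the cost of $L$, and its chords are exactly the edges inside the sets $\hat V_j$.

Any other $T$-loop of $\Gamma$ would miss an edge of $\hat L$. Expanding its contracted vertices into paths inside their parts would give a $T$-loop of $G\cup X$ of smaller cost. Hence $\hat L$ is the only $T$-loop of $\Gamma$. Also, $\Gamma-V(X)$ is a minor of $G$. So Lemma~\ref{lem:chords} applies to every $U\subseteq V(\Gamma)\setminus V(X)$.

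Put $\ell_i=h+2+i(6h+12)$, and let $s$ be the largest integer with $\ell_s<r$. We may assume $s\ge1$. For $i\in[s]$, \emph{band $i$} is the union of the levels $\hat V_j$ with $\ell_{i-1}<j\le\ell_i$. A \emph{strand} of a band is a component of the restriction of $\hat L$ to the band that meets all of its levels. Let $\mu_i$ be the number of strands of band $i$, or $1$ if there are none. Put $\Sigma_i=\mu_1+\dots+\mu_i$.

\begin{claim}\label{cl:iso}
If $U\subseteq V(\Gamma)\setminus V(X)$ contains bands $1,\dots,i$ and $\hat L[U]$ has $p$ components, then $\Sigma_i\le\alpha p$.
\end{claim}
\begin{proof}[Proof of the claim]
Take $Z$ from Lemma~\ref{lem:chords}. It suffices to show that each band $j\le i$ contains at least $\mu_j$ vertices of $Z$.

Split the band into $3h+6$ disjoint pairs of consecutive levels $(\hat V_\ell,\hat V_{\ell+1})$. At most $2h$ edges of $L$ are incident with $A$, so for at least $h+6$ pairs no edge of $L$ joins $V_\ell$ to $A$. Consider such a pair. As $V_\ell$ is not thin, at least three edges of $\hat L$ join $\hat V_\ell$ to $\hat V_{\ell+1}$. Hence $\hat V_{\ell+1}$ meets at least two components of $\hat L-\hat V_\ell$. Being connected, it contains a chord $yy'$ whose ends lie in different components. Both arcs of $\hat L$ between $y$ and $y'$ then meet $\hat V_\ell$. Since $\hat V_\ell$ is connected, one of its chords crosses $yy'$. By (i), $Z$ meets one of the two levels.

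So at least $h+6$ levels of the band meet $Z$, and in particular the band meets $Z$. Suppose that a strand avoids $Z$, and let $D$ be the component of $\Gamma[U\setminus Z]$ containing it. Each of those $h+6$ levels is a connected subset of $U$ meeting both $D$ and $Z$, and so contains a neighbor of $D$ in $Z$. This contradicts (ii). Hence every strand meets $Z$, and the strands are disjoint.
\end{proof}

For $i\in[2,s]$, let $U$ be the union of those components of $\hat L[\hat V_0\cup\dots\cup\hat V_{\ell_i}]$ that meet a level of index at most $\ell_{i-1}$. Then $U$ contains bands $1,\dots,i-1$. These components are paths, and at most $2h$ of them are joined to $A$ by an edge of $\hat L$. By \eqref{eq:levels}, each of the others has its ends in $\hat V_{\ell_i}$, and therefore contains a strand of band $i$. Claim~\ref{cl:iso} gives
\[
\Sigma_{i-1}\le\alpha(\mu_i+2h)\le\alpha(2h+1)\mu_i .
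\]
With $\gamma=1/(\alpha(2h+1))$, we get $\Sigma_i\ge(1+\gamma)\Sigma_{i-1}$, and hence $\Sigma_s\ge(1+\gamma)^{s-1}$.

Finally, take $U=V(\Gamma)\setminus V(X)$. Every component of $\hat L[U]$ is followed along $\hat L$ by a vertex of $B$, so there are at most $b$ components. Claim~\ref{cl:iso} gives $\Sigma_s\le\alpha b$. Thus $s=O(\log b)$ and $r\le\ell_{s+1}=O(\log b)$.
\end{proof}

\subsection{Rerouting Inside a Thin Level}

\begin{lemma}\label{lem:reroute}
If some $T$-loop $L$ of $G\cup X$ has a thin level $V_\ell$, then some $T$-loop avoids $V_0$.
\end{lemma}
\begin{proof}
Let $U=V_0\cup\dots\cup V_\ell$. Call the components of $L[U]$ \emph{segments}, and call the two neighbors of a segment along $L$ its \emph{anchors}. The two anchors are distinct, because $L$ has at least three vertices outside $U$. By \eqref{eq:levels}, they lie in $A\cup V_{\ell+1}$.

We assign to the segments pairwise disjoint connected subsets of $U\setminus V_0$, each adjacent to both anchors of its segment. Replacing every segment by a path in its set then yields the desired loop.

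At most $h$ segments have both anchors in $A$. Give them distinct levels among $V_1,\dots,V_h$; this is valid by uniformity. Every other segment is incident with an edge of $L$ between $V_\ell$ and $V_{\ell+1}$, so at most two segments remain. If only one remains, give it $V_\ell$.

Suppose that two segments $R_1,R_2$ remain. Each $R_i$ starts at a vertex $x_i\in V_\ell$ next to an anchor in $V_{\ell+1}$, and finishes next to an anchor in $A$. Its last vertex is not in $V_\ell$, as that level is thin. So $R_i$ has an initial subpath $R_i'$ inside $V_\ell\cup V_{\ell-1}$ that meets both levels.

Let $J$ be the graph induced by $V_\ell\cup V_{\ell-1}$ and the two tiles $Y_{(\ell-2,0)}$ and $Y_{(2-\ell,0)}$, with these tiles contracted to vertices $y_1$ and $y_2$. The tiles on the two horizontal half-axes give disjoint connected sets $S_1\ni y_1$ and $S_2\ni y_2$ in $J$, each meeting both $V_\ell$ and $V_{\ell-1}$. Any single vertex of $J$ misses one of $R_1',R_2'$, one of $V_\ell,V_{\ell-1}$, and one of $S_1,S_2$. The union of three such sets is connected. Hence no single vertex meets all paths from $\{x_1,x_2\}$ to $\{y_1,y_2\}$, and Menger's theorem gives two disjoint such paths.

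Undoing the two contractions gives two disjoint connected sets, the $i$th containing $x_i$ and a whole tile. By uniformity, it is adjacent to both anchors of $R_i$. Both sets avoid $V_0,\dots,V_h$, since $\ell-2>h$.
\end{proof}

The context was arbitrary, so Lemmas~\ref{lem:thin} and~\ref{lem:reroute} give the following.

\begin{corollary}\label{cor:irrelevant}
If $r\ge c_1\log b$, then $G-V_0$ is $B$-equivalent to $G$.
\end{corollary}

\section{Irrelevant Vertices from Large Treewidth}\label{sec:tilings}

We now obtain a uniform tiling from a flat wall. The last step of the proof is a simple form of the homogenization in~\cite{GM13}.

\begin{lemma}\label{lem:tiling}
Let $G$ be $K_h$-minor-free, let $B\subseteq V(G)$ have size $b$, let $m\ge3$, and put $M=\lceil\sqrt{b+1}\,\rceil m^{h+1}$. If $\tw(G)>c_0M$, then $G$ has a uniform $m$-tiling whose tiles avoid $B$.
\end{lemma}
\begin{proof}
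Take $A$ and a flat wall from Proposition~\ref{prop:wall}, and let $K$ be its compass in $G-A$. Undo the subdivisions and contract each edge $(2i-1,j)(2i,j)$ of the wall. This gives the grid on $[M]^2$, with corners mapped to corners and the perimeter mapped to the boundary. As $K$ is connected, the branch sets extend to a partition of $V(K)$ into connected sets $Y_u$, $u\in[M]^2$. They satisfy (T1).

For (T2), let $(i,j)\in[2,M-1]^2$. The tile $Y_{(i,j)}$ avoids the perimeter, so all its neighbors lie in $A\cup V(K)$. Suppose that it is adjacent to $Y_{(i',j')}$ with $\|(i,j)-(i',j')\|_\infty\ge2$. By the symmetries of the square, we may assume $i'\ge i+2$ and $j'<M$. The tiles along the grid path
\[
(1,1)\to(i+1,1)\to(i+1,M)\to(M,M)
\]
form a connected set containing two opposite corners. The tiles indexed by $[1,i]\times[2,M]$ and $[i+2,M]\times[1,M-1]$ avoid this set and contain the other two corners. The assumed edge makes their union connected. This contradicts flatness, so we have an $M$-tiling.

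Restricting a tiling to a subsquare gives a tiling, and so does merging its tiles in equal square blocks. There are more than $b$ disjoint subsquares of side $m^{h+1}$, so one of them avoids $B$. We thus have, for $t=h$, an $m^{t+1}$-tiling that avoids $B$ and has at most $t$ apices.

Merge its tiles into $m^2$ blocks of side $m^t$. If the resulting $m$-tiling is uniform, we are done. Otherwise some apex has no neighbor in some block. The original tiles of that block, with that apex dropped, form an $m^t$-tiling with at most $t-1$ apices, and we repeat. The process stops at $t=0$ at the latest.
\end{proof}

\begin{corollary}\label{cor:tw}
If $G$ is $K_h$-minor-free, $(G,B)$ is irreducible and $b=|B|\ge2$, then $\tw(G)=O(\sqrt b\log^{h+1}b)$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:tiling} with $m=2\lceil c_1\log b\rceil+1$. By Corollary~\ref{cor:irrelevant}, the tiling it provides would contradict irreducibility. Hence $\tw(G)\le c_0M$.
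\end{proof}

\section{Kernelization}\label{sec:kernel}

Let $f(b)$ be the supremum of $|V(G)|$ over all irreducible pairs $(G,B)$ with $G$ being $K_h$-minor-free and $|B|=b$. We have $f(0)=0$, because for $B=\emptyset$ every $T$-loop lies inside the context. We first show that $f$ is finite, and then that it is linear.

\begin{lemma}\label{lem:finite}
Two graphs are $B$-equivalent if they accept the same contexts with at most $4|B|$ vertices. Moreover, $f(b)$ is finite for every $b$.
\end{lemma}
\begin{proof}
Suppose that $G$ accepts $(X,T)$ by a loop $L$, while $G'$ rejects it. Then $L$ is not contained in $X$, so it meets $B$. Delete from $X$ all edges outside $L$ and all vertices outside $B\cup V(L)$. Declare every remaining vertex of $X-B$ a terminal. Still $G$ accepts and $G'$ rejects. The vertices of $X-B$ now have degree two in $X$ and form at most $|B|$ paths, which every loop must traverse in full. Shortening each longer path to three terminals changes neither answer. This proves the first statement. In particular, $B$-equivalence is decidable and has finitely many classes.

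If $f(b)$ were infinite, there would be irreducible pairs $(G_i,B)$, $i\ge1$, with strictly increasing numbers of vertices. Passing to a subsequence, we may assume that they are all $B$-equivalent and induce the same graph on $B$. Label each vertex of $G_i-B$ by its neighborhood in $B$. By Proposition~\ref{prop:wqo}, for some $i<j$ the graph $G_i$ is a $B$-minor of $G_j$, up to an isomorphism fixing $B$. This contradicts the irreducibility of $(G_j,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
A $B$-equivalent $B$-minor with the fewest vertices is irreducible, so it suffices to prove $f(b)\le\lambda b$. By Corollary~\ref{cor:tw}, there is $b_0\ge12^3$ such that $\tw(G)+1\le b^{2/3}$ for every irreducible $K_h$-minor-free pair $(G,B)$ with $b=|B|>b_0$.

Such a graph has a separation $(W_1,W_2)$ with $|W_1\cap W_2|\le b^{2/3}$ and $|B\setminus W_i|\le2b/3$ for $i=1,2$; this is the standard balanced separation in a graph of bounded treewidth~\cite[Chapter 7]{Book}. Put $B_i=(B\cap W_i)\cup(W_1\cap W_2)$. Observation~\ref{obs:replace}, applied to $G[W_i]$ and $G[W_{3-i}\cup B]$, shows that $(G[W_i],B_i)$ is irreducible. Therefore
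\[
|V(G)|\le f(|B_1|)+f(|B_2|),\qquad |B_i|\le\tfrac23b+b^{2/3}\le\tfrac34b,\qquad |B_1|+|B_2|\le b+2b^{2/3}.
\]
Let $b_j=(4/3)^jb_0$, and let $\lambda_j$ be the least number with $f(b)\le\lambda_jb$ for all $b\le b_j$. By Lemma~\ref{lem:finite}, $\lambda_0$ is finite. The inequalities above, applied for $b_j<b\le b_{j+1}$, give $\lambda_{j+1}\le\lambda_j(1+2b_j^{-1/3})$. Hence every $\lambda_j$ is at most
\[
\lambda=\lambda_0\exp\Big(2\sum_{j\ge0}b_j^{-1/3}\Big),
\]
which is finite because the series is geometric.
\end{proof}

\begin{remark}
Our theorems need only the existence of $\lambda$, but a valid value is also computable from $h$. A context accepted by a $B$-minor of $G$ is accepted by $G$. So irreducibility need only be tested against single vertex deletions and single contractions, and against the finitely many contexts of Lemma~\ref{lem:finite}. For fixed $b$ and $N$, being $K_h$-minor-free, irreducible and of order at least $N$ is thus expressible in monadic second-order logic with edge sets. All models have treewidth bounded as in Corollary~\ref{cor:tw}, so satisfiability is decidable~\cite{Cou}. Trying $N=1,2,\dots$ determines $f(b)$ for $b\ge2$. For $b=1$, no loop can use a vertex outside the context, so $f(1)=1$.
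\end{remark}

\section{Linear-Time Kernelization Algorithm}\label{sec:linear}

We first cut the graph into small pieces, using a greedy partition in the manner of Hassidim et al.~\cite{HKNO}.

\begin{lemma}\label{lem:partition}
For every fixed $\varepsilon\in(0,1)$ there are a constant $\rho$ and an $O(n)$-time algorithm that, given an $n$-vertex $K_h$-minor-free graph $G$, finds a set $S_0$ of at most $\varepsilon n$ vertices such that $|N[D]|\le\rho$ for every component $D$ of $G-S_0$.
\end{lemma}
\begin{proof}
Let $\Delta=\lceil4d/\varepsilon\rceil$. Put into $S_0$ all vertices of degree greater than $\Delta$; there are at most $\varepsilon n/2$ of them. Let $J$ be the remaining graph, and take $\sigma$ from Proposition~\ref{prop:sep}(b) for $\delta=\varepsilon/(4\Delta)$. Call a connected set $D$ of $J$ \emph{loose} if $|D|\le\sigma$ and $|N_J(D)|\le\varepsilon|D|/2$. While $J$ is nonempty, choose a loose set $D$, add $N_J(D)$ to $S_0$, and delete $N_J[D]$ from $J$.

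A loose set always exists. Indeed, apply Proposition~\ref{prop:sep}(b) to the current graph $J$. The resulting components have at least $|V(J)|/2$ vertices in total, and the sizes of their neighborhoods sum to at most $\Delta\delta|V(J)|=\varepsilon|V(J)|/4$. So one of them is loose.

The chosen sets are disjoint, so at most $\varepsilon n/2$ further vertices enter $S_0$. They are also exactly the components of $G-S_0$, so $\rho=\sigma(\Delta+1)$ works.

For the running time, keep a stack that initially holds all vertices of $J$. Pop a vertex and, if it is still present, test in constant time whether some loose set contains it. If so, process that set and push all surviving neighbors of the deleted vertices. A set can become loose only by losing a neighbor, so every loose set always has a vertex on the stack. There are at most $(\Delta+1)n$ pushes.
\end{proof}

Put $\kappa=1+\lambda d'$ and $\varepsilon=1/(4\kappa)$. The input below is a $K_h$-minor-free graph $G$ and a set $B\subseteq V(G)$.

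\medskip\noindent\textbf{Algorithm} \textsc{Shrink}$(G,B)$. While $|V(G)|>4\kappa|B|$, perform the following round.
\begin{itemize}
\item Step 1. Compute $S_0$ by Lemma~\ref{lem:partition}, and let $S=S_0\cup B$.
\item Step 2. Group the components of $G-S$ by their neighborhoods.
\item Step 3. For each group, with common neighborhood $N$, start with the edgeless graph $J_N$ on $N$. Add the components of the group one at a time, together with their edges to $N$. After each addition, replace $J_N$ by an $N$-equivalent $N$-minor with the fewest vertices.
\item Step 4. Replace $G$ by the union of $G[S]$ and all graphs $J_N$, and renumber its vertices.
\end{itemize}

\begin{lemma}\label{lem:shrink}
\textsc{Shrink} runs in time $O(n)$ and returns a $B$-equivalent $B$-minor of $G$ with at most $4\kappa|B|$ vertices.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:replace}, each replacement in Step~3 turns the whole graph into a $B$-equivalent $B$-minor. Consider a round that starts with $n'$ vertices. Each component $D$ of $G-S$ satisfies $|N[D]|\le\rho$, so Step~2 takes time $O(n')$ by radix sort. By Theorem~\ref{thm:structure}, $J_N$ has at most $\lambda|N|$ vertices after each replacement, and so never has more than $(\lambda+1)\rho$. By Lemma~\ref{lem:finite}, a replacement is then found in constant time by exhaustive search. Thus the round takes time $O(n')$.

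Apply Lemma~\ref{lem:sparse}(b) to one component from each group with $N\ne\emptyset$. The new graph has at most
\[
|S|+\lambda\sum_N|N|\le\kappa|S|\le\kappa|B|+n'/4\le n'/2
\]
vertices. Hence the running times of all rounds sum to $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $G'$ be the output of \textsc{Shrink}$(G,T)$. The context formed by the edgeless graph on $T$ shows that $(G',T)$ is equivalent to $(G,T)$. The bound on the number of edges follows from Proposition~\ref{prop:density}.
\end{proof}

To solve the kernel, we use the following result.

\begin{proposition}[\cite{BCKN}]\label{prop:dp}
Given a path decomposition of width $w$, \ham is solvable deterministically in time $2^{O(w)}n^{O(1)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Compute the kernel $(G',T)$ and, by Proposition~\ref{prop:sep}(a), a path decomposition of $G'$ of width $O(\sqrt k)$. We may assume that each bag introduces at most one vertex. Let $v_1,\dots,v_m$ be the non-terminals in order of introduction. If $m=0$, apply Proposition~\ref{prop:dp} directly.

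Otherwise, replace each edge by two opposite arcs. Split one terminal $t$ into a vertex $a_0$ with the incoming arcs of $t$ and a vertex $a_m$ with its outgoing arcs. Add vertices $a_1,\dots,a_{m-1}$ and the arcs $a_{i-1}a_i$, $a_{i-1}v_i$ and $v_ia_i$ for all $i\in[m]$. A directed Hamiltonian cycle must go from $a_{i-1}$ to $a_i$ either directly or through $v_i$ alone. It returns from $a_m$ to $a_0$ along edges of $G'$ and through all other terminals, which gives a $T$-loop. Conversely, a $T$-loop extends to a Hamiltonian cycle by collecting the unused vertices $v_i$ between $a_0$ and $a_m$.

Put $a_0$ and $a_m$ in every bag, and put every other $a_i$ in the bags from the introduction of $v_i$ to that of $v_{i+1}$. The width grows by at most four. The usual reduction to undirected \ham replaces each vertex by a three-vertex path and triples the bag sizes. Proposition~\ref{prop:dp} now solves the instance in time $2^{O(\sqrt k)}$.
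\end{proof}

\section{Reduction to Planar Hamiltonicity}

We pass through \textsc{Planar SAT}, the satisfiability problem for CNF formulas whose variable--clause incidence graph is planar.

\begin{proposition}[\cite{BG}]\label{prop:sat}
\textsc{Planar SAT} reduces to planar \ham in linear time, and hence with a linear increase in size.
\end{proposition}

Being a single cycle is a global condition. We make it local by Temperley's correspondence between spanning trees and matchings; see~\cite{KPW}.

\begin{lemma}\label{lem:local}
Let $G$ be a connected plane graph, let $t\in T\subseteq V(G)$, and let $F_0$ be a face incident with $t$. Then $G$ has a $T$-loop if and only if there are a set $L\subseteq E(G)$ and a bijection $\varphi$ from $E(G)$ to the set of vertices and faces other than $t$ and $F_0$ such that:
\begin{enumerate}
\item each terminal has degree two in $L$, and each other vertex has degree zero or two;
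\item $\varphi(e)$ is incident with $e$ for every edge $e$;
\item $\varphi(e)$ is a vertex whenever $e\in L$ is not incident with $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a $T$-loop $L$, extend the path $L-t$ to a spanning tree and root it at $t$. The remaining edges form a spanning tree of the dual, which we root at $F_0$. Map each edge to its child end in its own tree.

Conversely, $L$ is a disjoint union of cycles covering $T$. Suppose that one of them, $C$, avoids $t$. Then $\varphi$ maps $E(C)$ onto $V(C)$. The vertex $t$ and the face $F_0$ lie on the same side of $C$. So $\varphi$ restricts to a bijection from the edges strictly on the other side to the vertices and faces strictly on that side. By Euler's formula, these vertices and faces outnumber these edges by one, a contradiction. Hence $L$ is a single cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
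By Theorem~\ref{thm:kernel}, we may assume that $G$ has $O(k)$ vertices and edges. If the terminals lie in different components, output a fixed no-instance. Otherwise keep only their component and embed it in the plane.

Overlay $G$ and its dual, placing a node where each edge $e$ meets its dual edge. This gives a plane multigraph with $O(k)$ edges, which we call \emph{links}. Each link joins the node of some edge $e$ to an incident vertex or face $z$. Place on it two Boolean variables, meaning ``$e\in L$'' and ``$\varphi(e)=z$ through this link''. The conditions of Lemma~\ref{lem:local} become constraints at the nodes, each on the variables of the incident links.

The node of an edge has four links, so its constraint has constant size. At a vertex or face, the constraint depends only on the numbers of true variables of the two kinds, truncated at three. Replace such a node by a path that picks up its links in their rotation order, and let the edges of this path carry the two running counts.

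We obtain a plane multigraph of maximum degree four with $O(k)$ nodes, $O(1)$ variables per edge, and a constraint at each node. Write each constraint as a CNF of constant size. The resulting formula has size $O(k)$, and its incidence graph has a drawing with $O(1)$ crossings per node. Lichtenstein's crossover gadget~\cite{Lic} removes each crossing at constant cost while preserving satisfiability. Proposition~\ref{prop:sat} completes the reduction.
\end{proof}

\section{Conclusion}

On every proper minor-closed class, \tcycle has a linear kernel computable in linear time, and it is solvable in time $2^{O(\sqrt k)}+O(n)$. By Lemma~\ref{lem:shrink}, the same kernel remains valid when an arbitrary graph is attached to the terminals. On planar graphs, an exponent $o(\sqrt k)$ is now equivalent to a $2^{o(\sqrt n)}$-time algorithm for \ham; we do not settle whether one exists.

Our constants are large, as they pass through the flat wall theorem and Lemma~\ref{lem:finite}. Can $\lambda$ be bounded by a polynomial in $h$? Lemma~\ref{lem:chords} also uses the sparsity of all minors of the graph, so our proof does not cover classes that exclude only a topological minor. We do not know whether \tcycle has a linear kernel on graphs of maximum degree three.

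\end{document}
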